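# Exact basins of attraction and the fate of all orbits of the Szekeres system with nonzero cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the final state of every solution of the Szekeres system with cosmological constant $\Lambda$ and nonnegative density. Earlier studies located attractors of this system; here we find which initial data they attract. The outcome is decided by algebraic inequalities and by the sign of one function $\Delta$ of the data, which we give in terms of elliptic integrals. For $\Lambda>0$ there are exactly thirteen final states. Three of them are generic: the de Sitter universe, a pancake singularity and a spindle singularity. For positive density there are seven past and seven future states, and all 49 combinations occur. The function $\Delta$ also yields a third conservation law. We prove that no algebraic third conservation law exists for $\Lambda\neq0$, and that the de Sitter basin cannot be described by polynomial inequalities.

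## 1. Introduction

On each world line of the dust in a Szekeres spacetime [1,2], the density $\rho_D$, the expansion $\theta$, the shear $\sigma$ and the electric Weyl scalar $E$ obey

$$
\begin{aligned}
\dot\rho_D&=-\theta\rho_D, & \dot E&=-3E\sigma-\theta E-\tfrac12\rho_D\sigma,\\
\dot\theta&=-\tfrac13\theta^2-6\sigma^2-\tfrac12\rho_D+\Lambda, & \dot\sigma&=\sigma^2-\tfrac23\theta\sigma-E .
\end{aligned}\tag{1}
$$

The dot is the derivative in proper time $t$, and the spatial curvature is given by $\tfrac12{}^{(3)}R=\rho_D+\Lambda-\tfrac13\theta^2+3\sigma^2$. Our phase space is the invariant half-space $\rho_D\ge0$. An orbit is a maximal solution of (1).

The case $\Lambda=0$ is well understood. Goode and Wainwright [3] reduced the evolution to a Friedmann equation and a linear equation, and classified the singularities. Hellaby and Lake [4] found the conditions that exclude shell crossings in spherical symmetry. The stationary points were studied in [5], three first integrals were constructed in [6], and the orbits were described in [7].

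For $\Lambda>0$, the de Sitter universe was identified as an attractor in [2,8]. Two conservation laws, $I_0$ and $h$, were derived in [9]. Paliathanasis and Leon [10] used them to reduce (1) to a planar system, which has a finite attractor when $\Lambda=1$ and $I_0<-2.08$. They also listed the stationary points in dimensionless variables and proved the local stability of the de Sitter solution. Llibre and Valls [11] then compactified the level sets of the Hamiltonian, and found an attractor and a repeller both in the finite region and at infinity.

Deciding which data reach a given attractor requires control of shell crossings. Sussman and Izquierdo [12] treated the spherical models with $\Lambda>0$ numerically, and remarked that the conditions against shell crossings cannot in general be given analytically. Exact criteria exist for special families. Meures and Bruni [13] obtained one for class II models on a flat background, and a recent preprint [14] gives one for collapsing Newtonian dust released from rest. Related threshold problems for radial Euler–Poisson flows are studied in [15,16], with repulsive forces in the latter.

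In this work we solve the problem for all data with $\rho_D\ge0$. The reduction that we use is classical [2,3,12], and so is the notion of a principal solution [17]. To our knowledge, the new results for $\Lambda\ne0$ are the following.

- Necessary and sufficient conditions for each final state, including the exact de Sitter basin (Propositions 1 and 2).
- The complete list of past-to-future connections for $\Lambda>0$ and $\rho_D>0$ (Proposition 3).
- A third conservation law, and a proof that neither such a law nor the de Sitter basin can be algebraic (Proposition 4).

The paper is organized as follows. In Section 2 we reduce the system and construct the threshold function $\Delta$. Section 3 treats the orbits that remain finite, and Section 4 those that reach infinity. In Section 5 we study complete histories and conservation laws. Section 6 contains our conclusions, and the Appendix covers $\Lambda=0$.

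## 2. Hamiltonian system

### 2.1 Scale factors and conservation laws

We put $\lambda=\Lambda/3$ and make the linear change of variables

$$
u=\tfrac13\theta+\sigma,\qquad v=\tfrac13\theta-2\sigma,\qquad m=E+\tfrac16\rho_D,\qquad \mu=\tfrac12\rho_D .
$$

System (1) becomes

$$
\dot u=\lambda-u^2-m,\quad \dot m=-3um,\quad \dot v=\lambda-v^2+2m-\mu,\quad \dot\mu=-(2u+v)\mu .\tag{2}
$$

A subscript $0$ on these variables denotes the value at $t=0$. Define $a$ and $b$ by

$$
\ddot a=\lambda a-\frac{m_0}{a^2},\qquad a(0)=1,\quad \dot a(0)=u_0,\tag{3}
$$

$$
\ddot b=qb-\frac{\mu_0}{a^2},\qquad q=\lambda+\frac{2m_0}{a^3},\qquad b(0)=1,\quad \dot b(0)=v_0 .\tag{4}
$$

Let $[0,T_a)$ be the maximal interval on which $a>0$. Equation (4) is linear, so $b$ exists on all of it. As long as $b>0$, the solution of (2) is

$$
u=\frac{\dot a}{a},\qquad v=\frac{\dot b}{b},\qquad m=\frac{m_0}{a^3},\qquad \mu=\frac{\mu_0}{a^2b}.\tag{5}
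$$

The orbit therefore ends at the first zero of $b$, or at $T_a$ if there is none. When $\mu_0>0$, a zero of $b$ is a shell crossing.

Note that $\dot a$ solves the homogeneous equation $\ddot\varphi=q\varphi$. Differentiation verifies the two first integrals

$$
\dot a^2=F(a):=\lambda a^2-\kappa+\frac{2m_0}{a},\qquad \kappa=\lambda+2m_0-u_0^2,\tag{6}
$$

$$
\dot a\dot b-\ddot a b=c+\frac{\mu_0}{a},\qquad c=u_0v_0-\lambda+m_0-\mu_0 .\tag{7}
$$

For $m_0\mu_0\neq0$, the canonical coordinates of [10] are $y=m_0^{-1/3}a$ and $x=y-3m_0^{2/3}b/\mu_0$. The conservation laws of that paper read

$$
I_0=-\frac{\kappa}{m_0^{2/3}},\qquad h=-\frac{\kappa\mu_0+3m_0c}{\mu_0\,m_0^{2/3}} .\tag{8}
$$

### 2.2 The transverse scale factor

For $\Lambda>0$ and $m_0\ge0$ we set

$$
H=\sqrt\lambda,\qquad s=(m_0/\lambda)^{1/3},\qquad u_*=H(s-1)\sqrt{1+2s}.\tag{9}
$$

For $\Lambda<0$ we set $u_*=+\infty$.

Let $\Lambda>0$ and $m_0>0$. Then $F$ tends to $+\infty$ at both ends of $(0,\infty)$ and has a single minimum, $F(s)=u_0^2-u_*^2$. If this minimum is positive, $a$ is monotone. If it is negative, $a$ stays on the side of $s$ where it starts. If it vanishes, $a$ tends to $s$ when $u_0=u_*$, and moves away from $s$ when $u_0=-u_*\ne0$.

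In the remaining cases, either $\ddot a$ has a fixed sign, or (3) is linear, or $F\to-\infty$ at both ends. We obtain five regimes, in which $\tau=T_a-t$.

- **Escape:** $\Lambda>0$, and $m_0<0$ or $u_0>u_*$. Here $T_a=\infty$ and $u-H=O(a^{-2})$, so $a\sim\bar a e^{Ht}$ for some $\bar a>0$.
- **Loitering:** $\Lambda>0$, $m_0>0$, $u_0=u_*$. Here $T_a=\infty$ and $a\to s$.
- **Collapse:** $m_0>0$, $u_0<u_*$. Here $T_a<\infty$ and $\dot a^2\sim2m_0/a$. Hence $a\sim\alpha\tau^{2/3}$ with $\alpha^3=9m_0/2$, and $\tau u\to-2/3$, $\tau^2m\to2/9$.
- **Degenerate:** $m_0=0$, $u_0\le u_*$. Here $a$ has a simple zero at $T_a<\infty$, unless $\Lambda>0$ and $u_0=-H$, when $a=e^{-Ht}$.
- **Oscillation:** $\Lambda<0$, $m_0<0$. Here $a$ stays in a compact subset of $(0,\infty)$, and $T_a=\infty$.

In the escape and collapse regimes, $\dot a$ has at most one zero $t_b\in[0,T_a)$, and this zero is simple. We write $a_b=a(t_b)$.

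### 2.3 The longitudinal scale factor

A solution $\zeta$ of $\ddot\zeta=q\zeta$ is *principal* on $[t_1,t_2)$ if it is positive there and $\int_{t_1}^{t_2}\zeta^{-2}dt=\infty$. If $\varphi$ is any positive solution, then either $\varphi$ or $\varphi\int_t^{t_2}\varphi^{-2}$ is principal. Two principal solutions are proportional, since otherwise one of their two ratios would tend to $-\infty$.

Given a principal solution, put $W=\zeta\dot b-\dot\zeta b$. Then

$$
\frac{d}{dt}\frac b\zeta=\frac{W}{\zeta^2},\qquad \dot W=-\frac{\mu_0\zeta}{a^2}\le0,\qquad v=\frac{\dot\zeta}{\zeta}+\frac{W}{\zeta b}.\tag{10}
$$

Thus $W$ decreases to a limit $\Delta\in[-\infty,\infty)$ as $t\to t_2$. Suppose that $b(t_1)>0$. If $\Delta\ge0$, then $b/\zeta$ is nondecreasing. If $\Delta<0$, then $b/\zeta\to-\infty$. Consequently,

$$
b>0\ \text{ on }[t_1,t_2)\iff\Delta\ge0 .\tag{11}
$$

We now show where principal solutions exist.

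**Case $m_0\ge0$.** Let $\varphi$ be the homogeneous solution with $\varphi(0)=1$ and $\dot\varphi(0)=u_0$. From

$$
\frac{d}{dt}(a\dot\varphi-\dot a\varphi)=\frac{3m_0\varphi}{a^2}\tag{12}
$$

we get $\varphi\ge a>0$. Hence a principal solution exists on $[0,T_a)$.

**Case $\Lambda>0$, $m_0<0$, $u_0\ge0$.** Here $\ddot a>0$, and $\zeta=\dot a\int_t^\infty\dot a^{-2}$ is principal on $[0,\infty)$. If $u_0=0$, its value at $t=0$ is the limit $1/\ddot a(0)>0$.

In both cases (11) applies on $[0,T_a)$, with

$$
\Delta=\zeta(0)v_0-\dot\zeta(0)-\mu_0\int_0^{T_a}\frac{\zeta}{a^2}\,dt .\tag{13}
$$

**Case $\Lambda>0$, $m_0<0$, $u_0<0$.** Now $a$ bounces at some $t_b>0$, and $-\dot a$ is principal on $[0,t_b)$. By (7), the corresponding limit of $W$ is

$$
\ddot a(t_b)\,b(t_b)=-(c+\mu_0/a_b).
$$

So $b>0$ on the closed interval $[0,t_b]$ exactly when $c+\mu_0/a_b<0$. Since $F$ is increasing and vanishes at $a_b$, this is equivalent to

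$$
c<0\quad\text{and}\quad 2m_0c^3+\kappa\mu_0c^2-\lambda\mu_0^3>0 .\tag{14}
$$

We call the data of this case *blocked* if (14) fails. For blocked data $b$ vanishes no later than $t_b$. Otherwise we apply (11) on $[t_b,\infty)$, as in the previous case.

### 2.4 The threshold function

The sign of $\Delta$ does not depend on the normalization of $\zeta$, so we choose a convenient one in each regime.

**Escape and collapse.** Near $T_a$ the integral $J=\int_t^{T_a}\dot a^{-2}$ converges, and we take $\zeta=|\dot a|J$. Since $\frac{d}{dt}(1/J)=\zeta^{-2}$, l'Hôpital's rule and (10) give

$$
\Delta=\lim_{t\to T_a}\frac{b}{|\dot a|}.\tag{15}
$$

Put $(a_e,\ell)=(\infty,1/H)$ for escape and $(a_e,\ell)=(0,0)$ for collapse. Then $a\to a_e$ and $a/|\dot a|\to\ell$. By (7), the derivative of $b/\dot a$ is $(c+\mu_0/a)/\dot a^2$. If $\dot a$ has no zero in $[0,T_a)$, integration gives

$$
\Delta=\frac1{|u_0|}+\int_1^{a_e}\Big(c+\frac{\mu_0}{r}\Big)F(r)^{-3/2}\,dr .\tag{16}
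$$

Suppose instead that $\dot a(t_b)=0$. From (7) and the identity $\dot a^2-a\ddot a=3m_0/a-\kappa$ we find

$$
\beta:=\frac{b(t_b)}{a_b}=\frac{\mu_0+ca_b}{3m_0-\kappa a_b},\qquad
\frac{d}{dt}\,\frac{b-\beta a}{\dot a}=\frac{\mu_0-3\beta m_0}{\dot a^2}\Big(\frac1a-\frac1{a_b}\Big).
$$

The quotient $(b-\beta a)/\dot a$ is smooth through $t_b$. Integrating over the two monotone branches of $a$, we obtain

$$
\Delta=\beta\ell+\gamma+(\mu_0-3\beta m_0)\Big(\int_{a_b}^1+\int_{a_b}^{a_e}\Big)\Big(\frac1r-\frac1{a_b}\Big)F(r)^{-3/2}\,dr .\tag{17}
$$

Here $\gamma=(\beta-1)/|u_0|$ if $u_0\ne0$, and $\gamma=v_0/|\lambda-m_0|$ if $u_0=0$. The integrals in (16) and (17) are oriented, and all of them converge.

**Loitering.** Put $\omega=\sqrt\Lambda$. We take $\zeta=\dot a/u_0$ if $u_0\ne0$, so that $\Delta=(c+\mu_0/s)/u_0$ by (7). If $u_0=0$, then $a\equiv1$ and we take $\zeta=e^{-\omega t}$. Both cases give

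$$
\Delta=v_0+\frac{\lambda(s^2+s+1)-\mu_0/s}{H\sqrt{1+2s}} .\tag{18}
$$

**Degenerate regime.** We take $\zeta=a$. Since $\int_0^{T_a}dt/a=\infty$, formula (13) gives

$$
\Delta=-\infty\ \text{ if }\mu_0>0,\qquad \Delta=v_0-u_0\ \text{ if }\mu_0=0 .\tag{19}
$$

## 3. Stability analysis at the finite regime

### 3.1 Positive $\Lambda$

A stationary point of (2) has $m=0$ or $u=0$. Solving the remaining equations with $\mu\ge0$ gives the seven points of Table I. We keep the labels of [10], and the superscript is the sign of $\theta$.

**Table I.** Stationary points for $\Lambda>0$.

| Point | $(u,v,m,\mu)$ | Solution |
|---|---|---|
| $B_1^\pm$ | $(\pm H,\pm H,0,0)$ | de Sitter |
| $B_2^\pm$ | $(0,\pm\omega,\lambda,0)$ | Nariai |
| $B_3^\pm$ | $(\pm H,\mp H,0,0)$ | de Sitter with shearing world lines |
| $C_1$ | $(0,0,\lambda,3\lambda)$ | Einstein static |

We now find the limit of each orbit with $T_a=\infty$ on which $b$ stays positive. When $\Delta=0$ we use $W=\mu_0\int_t^{T_a}\zeta a^{-2}$.

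**Escape.** We have $u\to H$, $m\to0$, $\ddot a/\dot a\to H$ and $\dot a^2J\to1/(2H)$. Hence $\zeta\sim\mathrm{const}\cdot e^{-Ht}$, and

$$
\frac{\dot\zeta}{\zeta}=\frac{\ddot a}{\dot a}-\frac1{\dot a^2J}\to-H .
$$

- If $\Delta>0$, then $b\sim\Delta\dot a$ and $\zeta b\to\Delta/(2H)$. By (10), $v\to H$. Also $\mu\to0$, so the limit is $B_1^+$.
- If $\Delta=0$, then $W=O(e^{-3Ht})$, so $b/\zeta$ has a finite positive limit. Thus $v\to-H$ and $\mu=O(e^{-Ht})$, and the limit is $B_3^+$.

**Loitering.** We have $u\to0$ and $m\to\lambda$. The zero of $F$ at $s$ is double, with $F''(s)=2\omega^2$, so $\dot\zeta/\zeta\to-\omega$. L'Hôpital's rule gives $\int_t^\infty\zeta\sim\zeta/\omega$ and $\int_0^t\zeta^{-k}\sim\zeta^{-k}/(k\omega)$ for $k=1,2$.

- If $\Delta>0$, then $\zeta b\to\Delta/(2\omega)$. Thus $v\to\omega$ and $\mu\to0$, and the limit is $B_2^+$.
- If $\Delta=0$ and $\mu_0>0$, then $W\sim\mu_0\zeta/(\omega s^2)$ and $b\to\mu_0/(\omega s)^2$. Thus $v\to0$ and $\mu\to3\lambda$, and the limit is $C_1$.
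- If $\Delta=\mu_0=0$, then $b=\zeta$ and the limit is $B_2^-$.

**Degenerate regime with $u_0=-H$.** By (19), we need $\mu_0=0$, and then $b=e^{-Ht}+\Delta\sinh(Ht)/H$. The limit is $B_3^-$ if $\Delta>0$, and $B_1^-$ if $\Delta=0$.

The finite attractor $P_1$ of the planar system in [10] is not among these limits. It is the larger positive zero of $\Lambda y^3+3I_0y+6=3y\dot y^2$. This zero exists and is simple for $I_0<-(9\Lambda)^{1/3}$, which is the value $-2.08$ when $\Lambda=1$. It is a bounce of $a$, where the change of time used in [10] degenerates. Unless $b$ vanishes by then, the solution of (1) passes through it in finite proper time, and (17) decides what follows.

### 3.2 Negative $\Lambda$

Equations (1) give $\dot\theta\le\Lambda-\theta^2/3$. Every orbit therefore lives for at most $\pi\sqrt{3/|\Lambda|}$, and there are no stationary points. In the oscillation regime $T_a=\infty$, so $b$ must vanish.

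## 4. Analysis at the infinity regime

Let an orbit end at a finite time $T$, and write $\tau=T-t$. We show that it approaches one of the six states in Table II. Up to normalization, these are the contracting points $A_i^-$ of [10]. For $A_5$ we have $\sigma/\theta=-1/3$, so the sign of the shear listed there should be reversed.

**Table II.** Singular final states.

| Point | $\lim\,(\tau u,\tau v,\tau^2m,\tau^2\mu)$ | Type |
|---|---|---|
| $A_1^-$ | $(-\frac23,-\frac23,\frac29,\frac23)$ | flat Friedmann |
| $A_2^-$ | $(-1,-1,0,0)$ | Milne |
| $A_3^-$ | $(-\frac23,\frac13,\frac29,0)$ | Kasner spindle |
| $A_4^-$ | $(-\frac23,-\frac43,\frac29,0)$ | anisotropic point |
| $A_5^-$ | $(0,-1,0,0)$ | pancake |
| $A_6^-$ | $(-1,0,0,0)$ | barrel |

**A zero of $b$.** Let $T<T_a$ be the first zero of $b$, and suppose that $\dot b(T)=0$. If $\mu_0=0$, then $b\equiv0$. If $\mu_0>0$, then $\ddot b(T)<0$, so $b<0$ just before $T$. Both are impossible, so the zero is simple. Since $a$ is regular at $T$, formula (5) gives $A_5^-$.

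**Collapse.** Here $\tau\ddot a/\dot a=\tau(\lambda-m)/u\to1/3$ and $\dot a^2J\sim3\tau/5$. Hence $\zeta\sim Z\tau^{4/3}$ with $Z>0$, and $\tau\dot\zeta/\zeta\to-4/3$.

- If $\Delta>0$, then $b\sim\Delta|\dot a|$ grows like $\tau^{-1/3}$, and $\zeta b\sim3\Delta\tau/5$. Thus $\tau v\to1/3$ and $\mu=O(\tau^{-1})$, which is $A_3^-$.
- If $\Delta=0$ and $\mu_0>0$, then $W\sim\mu_0Z\tau/\alpha^2$. Integrating (10) gives $b\sim3\mu_0\tau^{2/3}/(2\alpha^2)$. Thus $\tau v\to-2/3$ and $\tau^2\mu\to2/3$, which is $A_1^-$.
- If $\Delta=\mu_0=0$, then $b$ is proportional to $\zeta$, which is $A_4^-$.

**Degenerate regime with $T_a<\infty$.** By (19), we need $\mu_0=0$. Then $\ddot b=\lambda b$ and $a\dot b-\dot ab=\Delta$. If $\Delta>0$, then $b(T_a)>0$, which is $A_6^-$. If $\Delta=0$, then $b=a$, which is $A_2^-$.

All cases are now exhausted, and we have proved the following.

**Proposition 1.** *Let $\Lambda\ne0$ and $\rho_D\ge0$. Blocked data, and data in the oscillation regime, end at $A_5^-$. For all other data, let $\Delta$ be given by (16)–(19). If $\Delta<0$, the orbit ends at $A_5^-$. If $\Delta\ge0$, its final state is as follows.*

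| Regime | $\Delta>0$ | $\Delta=0,\ \rho_D>0$ | $\Delta=0,\ \rho_D=0$ |
|---|---|---|---|
| Escape | $B_1^+$ | $B_3^+$ | $B_3^+$ |
| Loitering | $B_2^+$ | $C_1$ | $B_2^-$ |
| Collapse | $A_3^-$ | $A_1^-$ | $A_4^-$ |
| Degenerate, $T_a=\infty$ | $B_3^-$ | does not occur | $B_1^-$ |
| Degenerate, $T_a<\infty$ | $A_6^-$ | does not occur | $A_2^-$ |

*In particular, every orbit that exists for all future time converges to a stationary point, and there are no nonconstant periodic orbits.*

As a check, take collapse from rest, $u_0=v_0=0$. Then (17) reduces to $\Delta=3E_0\int_0^1(r^{-1}-1)F^{-3/2}dr$. A shell crossing occurs exactly when $E_0<0$, which in spherical symmetry means that the mean density increases outward. This is the criterion of [14].

We next identify the generic states. The basin of $B_1^+$ is open, because the eigenvalues there are $-2H,-2H,-3H,-3H$. The basin of $A_5^-$ is open, because a simple zero of $b$ before $T_a$ persists under perturbation.

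For $A_3^-$, consider the open set $\mathcal U=\{m>0,\ u<u_*,\ \sigma<0,\ E>0\}$. By Table II, every orbit ending at $A_3^-$ enters $\mathcal U$. Conversely, take data in $\mathcal U$ and put $D=a\dot b-\dot ab$. Then $D(0)>0$, $3m_0>\mu_0$, and

$$
\frac{d}{dt}\frac ba=\frac D{a^2},\qquad \dot D=\frac1a\Big(3m_0\frac ba-\mu_0\Big).
$$

So $D$ and $b/a$ both increase, and $b/a\to\infty$ because $\int_0^{T_a}a^{-2}dt=\infty$. In the collapse regime this happens only for $A_3^-$. Hence its basin is open too.

The remaining data form a null set. The sets $m_0=0$ and $u_0=u_*$ are null. Away from them, wherever (13) applies, $\Delta$ vanishes for only one $v_0$ at given $(u_0,m_0,\mu_0)$. Finally, an orbit with $\Lambda>0$, $m_0<0$, $u_0<0$ that does not end at $A_5^-$ enters the region $u>0$, and the flow preserves null sets.

**Proposition 2.** *For $\Lambda>0$, an orbit converges to the expanding de Sitter point $B_1^+$ if and only if*

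1. *$m_0<0$ or $u_0>u_*$;*
2. *inequalities (14) hold in the case $m_0<0$, $u_0<0$;*
3. *the function $\Delta$ of (16), (17) is positive.*

*For $\Lambda\neq0$, the basins of $B_1^+$ (present only if $\Lambda>0$), $A_3^-$ and $A_5^-$ are open in $\rho_D\ge0$, and their union has full measure.*

The initial conditions $\theta>0$ and ${}^{(3)}R<0$, which suffice in Wald's homogeneous setting [18], are not sufficient here. Take $\Lambda=3$ and $(u_0,v_0,m_0,\mu_0)=(10,-2,0,0)$. Then $\theta=18$ and ${}^{(3)}R=-114$, but $b=\cosh t-2\sinh t$ has a zero. By openness, nearby data with positive density also end in a pancake.

## 5. Asymptotic behavior

### 5.1 Complete histories

Let $\Lambda>0$ and $\rho_D>0$. By Proposition 1 the possible future states are

$$
B_1^+,\quad B_2^+,\quad B_3^+,\quad C_1,\quad A_1^-,\quad A_3^-,\quad A_5^- .\tag{20}
$$

System (2) is invariant under $(t,u,v)\mapsto(-t,-u,-v)$. The possible past states are therefore the time reverses of (20), obtained by changing the superscripts. We determine which pairs occur.

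Take $m_0>0$. The future regime is fixed by the sign of $u_0-u_*$, and the past regime by the sign of $-u_0-u_*$. The pair $(u_0,u_*)$ ranges over $\mathbb R\times(-H,\infty)$, so all nine combinations of escape, loitering and collapse occur.

Fix $(u_0,m_0)$ and normalize $\zeta(0)=1$. By (13), the future and past thresholds are

$$
\Delta_\pm=\pm v_0-p_\pm-\mu_0G_\pm .
$$

Here $p_\pm$ and $G_\pm$ are the values of $\dot\zeta(0)$ and $\int_0^{T_a}\zeta a^{-2}dt$ for the data $(\pm u_0,m_0)$. The asymptotics of $\zeta$ found above show that $0<G_\pm<\infty$.

We claim that $p_\pm<\pm u_0$. Let $\varphi$ be the solution in (12), and fix $t_1\in(0,T_a)$. There is $\delta>0$ with $a\dot\varphi-\dot a\varphi\ge\delta$ for $t\ge t_1$. Hence

$$
\frac\varphi a\ge K:=1+\delta\int_{t_1}^ta^{-2}dt,\qquad \varphi^{-2}\le\frac{\dot K}{\delta K^2}.
$$

So $\varphi^{-2}$ is integrable, and $\zeta$ is proportional to $\varphi\int_t^{T_a}\varphi^{-2}$. This gives $p_+=u_0-1/\int_0^{T_a}\varphi^{-2}<u_0$. The same argument applies to $p_-$.

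It follows that $w=-p_+-p_-$ is positive. The affine map $(v_0,\mu_0)\mapsto(\Delta_+,\Delta_-)$ sends the half-plane $\mu_0>0$ onto the half-plane $\Delta_++\Delta_-<w$, which contains a neighborhood of the origin. Thus all nine sign patterns of $(\Delta_+,\Delta_-)$ occur for each pair of regimes.

Finally, an orbit that tends to $C_1$ at both ends has $u_0=u_*=0$ and $\Delta_\pm=0$. By (18), it is $C_1$ itself.

**Proposition 3.** *For $\Lambda>0$ and $\rho_D>0$, each of the $7\times7=49$ pairs of a past and a future state is realized by an orbit. The pair $(C_1,C_1)$ is realized only by the Einstein static solution, so there are no homoclinic orbits with $\rho_D>0$.*

### 5.2 Conservation laws

Consider the escape and collapse regimes with $m\mu\neq0$. Restarting an orbit at time $t$ multiplies the limit (15) by $a(t)/b(t)$, and multiplies $m/\mu$ by $b(t)/a(t)$. Hence

$$
I_1=\frac{m\,\Delta}{\mu}\tag{21}
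$$

is conserved. Replacing $b$ by $b+\varepsilon\dot a$, and renormalizing to $b(0)=1$, leaves $I_0$ and $h$ unchanged but shifts $I_1$ by $\pm\varepsilon m_0/\mu_0$. So $I_1$ is independent of $I_0$ and $h$.

We show that no algebraic function can replace $I_1$. Suppose that $\Lambda\ne0$ and that an algebraic first integral $Q$ satisfies $dQ\wedge dI_0\wedge dh\ne0$ on an open set. Choose data in this set with $m_0\mu_0u_0h\ne0$ and $\kappa^3\ne27\lambda m_0^2$. The last condition makes all complex zeros of $F$ simple.

Locally, the orbit is a common level set of three algebraic functions, so it is an algebraic curve. Along it $m$ is not constant, so $\mu$ is algebraic in $m$. By (5) and (6), $b/\dot a$ is then algebraic in $a$. Thus $(c+\mu_0/r)F^{-3/2}$ has an algebraic primitive.

Average this primitive over its conjugates over the field $\mathbb C(r,\sqrt F)$, and take the part that is odd in $\sqrt F$. The result is a primitive $R/\sqrt F$ with $R$ rational, so that

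$$
R'F-\tfrac12RF'=c+\frac{\mu_0}{r}.\tag{22}
$$

Equation (22) restricts $R$ as follows.

- A pole of $R$ of order $n$ at $r\neq0$ gives the left side a pole of order $n+1$ if $F(r)\ne0$. If $F(r)=0$, it gives a pole of order $n$, with a coefficient proportional to $(n+\frac12)F'(r)\ne0$. So there are no such poles.
- If $R\sim r^n$ at $0$, up to a constant factor, the left side behaves like $(2n+1)m_0r^{n-2}$. So $n\ge1$.
- Hence $R$ is a polynomial. If its degree is $d\ge2$, the left side grows like $(d-1)\lambda r^{d+1}$, which is impossible.

Therefore $R=kr$ for a constant $k$, and (22) becomes $k(3m_0/r-\kappa)=c+\mu_0/r$. This forces $\kappa\mu_0+3m_0c=0$. By (8) we get $h=0$, a contradiction.

The boundary of the de Sitter basin is transcendental as well. Let $\Lambda>0$, $m_0=0$ and $u_0=H\cos\chi$ with $0<\chi<\pi$. Then $a=\cosh Ht+\cos\chi\sinh Ht$, and $e^{-Ht}$ is principal. The substitution $z=e^{-Ht}$ gives

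$$
\int_0^\infty\frac{e^{-Ht}}{a^2}\,dt=\frac4H\int_0^1\frac{z^2\,dz}{[1+\cos\chi+(1-\cos\chi)z^2]^2}
=\frac{\chi-\sin\chi}{H\sin\chi\,(1-\cos\chi)} .
$$

By (13), these data tend to $B_1^+$ if and only if

$$
v_0>-H+\frac{\mu_0}{H}\,\frac{\chi-\sin\chi}{\sin\chi\,(1-\cos\chi)} .\tag{23}
$$

If the basin were semialgebraic, the right side of (23) would be a semialgebraic function of $u_0$ at fixed $\mu_0>0$. Then $\arccos$ would be semialgebraic, which is false.

**Proposition 4.** *Let $\Lambda\ne0$. In the escape and collapse regimes, $I_1$ is a conservation law independent of $I_0$ and $h$. Every algebraic first integral of (1), and in particular every rational one, is functionally dependent on $I_0$ and $h$. For $\Lambda>0$, the de Sitter basin is not a finite Boolean combination of sets defined by polynomial inequalities in $(\rho_D,\theta,\sigma,E)$.*

## 6. Conclusions

We have classified all orbits of the Szekeres system with nonzero cosmological constant and nonnegative density. The transverse scale factor selects a regime through an algebraic condition, and the threshold function $\Delta$ then selects the final state. Local stability of the de Sitter solution is thereby replaced by an exact description of its basin. Proposition 4 shows that this description cannot be reduced to polynomial inequalities.

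Applied to each world line of a Szekeres or Lemaître–Tolman model, Proposition 1 gives necessary and sufficient conditions for the absence of shell crossings to the future of a given slice. It thus extends conditions of Hellaby–Lake type to $\Lambda\neq0$. We have not treated negative densities or continuation beyond a shell crossing.

## Appendix: Szekeres system with $\Lambda=0$

This case is largely known [3,4,7], and we indicate how it follows from the same argument. Put $u_*=\sqrt{2m_0}$. The collapse regime, and the degenerate regime with $u_0<0$, are as in Section 4. Below, $A_i^+$ means that $(-tu,-tv,t^2m,t^2\mu)$ tends to the entry for $A_i^-$ in Table II as $t\to\infty$.

If $u_0>0$ and $\kappa\le0$, then $\dot a$ is positive and bounded, hence principal. By (7), $\Delta=c$, so the orbit ends at $A_5^-$ when $c<0$. For $c\geq0$ we integrate (10) with $W=c+\mu_0/a$.

- If $\kappa<0$, then $a\sim\sqrt{-\kappa}\,t$. For $c>0$, $b$ grows linearly and the limit is $A_2^+$. For $c=0$, $b$ grows logarithmically (if $\mu_0>0$) or has a positive limit (if $\mu_0=0$), and the limit is $A_6^+$.
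- If $\kappa=0$, then $a$ grows like $t^{2/3}$. For $c>0$, $b$ grows like $t^{4/3}$, giving $A_4^+$. For $c=0<\mu_0$, it grows like $t^{2/3}$, giving $A_1^+$. For $c=\mu_0=0$, it decays like $t^{-1/3}$, giving $A_3^+$.

If $m_0<0$ and $u_0\le0$, surviving the bounce requires $c<0$. After the bounce $\dot a$ is principal and $\Delta=c$, so the orbit always ends at $A_5^-$.

If $m_0=u_0=0$, then $b=1+v_0t-\mu_0t^2/2$. The orbit ends at $A_5^-$ unless $\mu_0=0$ and $v_0\ge0$. In that case it tends to $A_5^+$ when $v_0>0$, and it is the Minkowski point when $v_0=0$.
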